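\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tz}{\tilde{\zeta}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
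\newtheorem{Remark}[Theorem]{Remark}

\title{Critical tiltings, condensation and local limits of size-conditioned multitype Bienaym\'e-Galton-Watson trees without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study irreducible multitype Bienaym\'e-Galton-Watson (BGW) trees conditioned on integer linear combinations of their numbers of vertices of each type, with no moment, criticality or aperiodicity assumption. To each direction in the relative interior of the cone of possible conditionings we attach one exponential tilting. If it is critical, the conditioned trees converge locally to its Kesten tree. If it is not, every subsequential limit is a condensation tree, with exactly one vertex of infinite degree, and an example shows that subsequences are needed. The range of directions is optimal. We also find the exact condition under which critical tiltings exist in all interior directions. The proofs rely on supermultiplicativity and on exchanges of subtrees.
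\end{abstract}

\tableofcontents

\section{Introduction}

In a multitype Bienaym\'e-Galton-Watson (BGW) tree, each vertex carries a type in $[K]:=\{1,\ldots,K\}$, which determines the law of its offspring. We ask what such a tree looks like near its root when it is conditioned to be large.

For $K=1$ and the conditioning on the total number of vertices, Janson \cite[Theorem 7.1]{Jan12} gave a complete answer. If some exponential tilting of the offspring distribution is critical, the local limit is the tree of Kesten \cite{Kes86}, which has one infinite spine. Otherwise the spine is finite and ends at a vertex of infinite degree. This phenomenon, found by Jonsson and Stef\'ansson \cite{JS11}, is called condensation. Abraham and Delmas \cite{AD14a,AD14b} obtained the same dichotomy when only the vertices with outdegree in a given set are counted.

For $K\geq2$, most results concern critical trees, and the limit is the multitype Kesten tree of \cite{KLPP97}. P\'enisson \cite{Pen16} conditions on the vector $\bN=(N_1,\ldots,N_K)^\intercal$ of the numbers of vertices of each type, under moment assumptions. Abraham, Delmas and Guo \cite{ADG18} remove these assumptions for aperiodic distributions, when $\bN$ follows the left Perron eigenvector of the mean matrix. Stephenson \cite{Ste18} treats the number of vertices of one type and, under exponential moments, one nonnegative linear combination of the $N_j$. Recently, Bernard and Stephenson \cite{BS26} treated conditionings of critical trees that only involve the subtree induced by the root type.

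Noncritical trees have been handled by tilting them to critical ones \cite{Pen16,The23}. The most general result is due to Poudevigne and Th\'evenin \cite{PT25}, who condition on $\Gamma\bN$ for an integer matrix $\Gamma$. Assuming that the generating functions are \emph{entire} and that the distribution is nonlocalized, they construct a critical tilting in each direction of an open cone. Under an aperiodicity assumption they deduce a local limit. They also show that, without entireness, even a supercritical distribution may have no equivalent critical tilting. What happens in the absence of a critical tilting has remained open. Condensation is suggested in \cite{ADG18}. It is conjectured by Abraham, Bi and Delmas \cite{ABD26} for monotype trees conditioned on several sub-populations in a non-generic direction, and they name the multitype problem as the first step.

Our aim is to settle this question. We remove entireness, nonlocalization and aperiodicity from the results of \cite{PT25}, and determine exactly when the limit is the Kesten tree of a tilting and when condensation occurs. One might hope that, as for $K=1$, a local limit of one of these two kinds always exists. This is false for two reasons, and we give a counter-example for each: in the condensation regime the limit can depend on the subsequence, and in boundary directions it can have several spines. We do not classify the limits in boundary directions, and we do not treat reducible distributions.

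\paragraph{Notation}
We write $\N=\{1,2,\ldots\}$ and $\Z_+=\N\cup\{0\}$. The Euclidean norm is $\|\cdot\|$, the scalar product is $x\cdot y$, the canonical basis of $\R^K$ is $(\mathbf e_j)$, and $e^\theta:=(e^{\theta_1},\ldots,e^{\theta_K})$. The total mass of a finite measure $\omega$ is $|\omega|$. The relative interior of a convex set $A$ is $\mathrm{ri}\,A$.

\paragraph{Outline of the paper}
Section \ref{sec:trees} contains the definitions and Section \ref{sec:results} the results. In Section \ref{sec:rate} we compute the exponential rate of the conditioning event. The results on tiltings are proved in Section \ref{sec:tilt} and those on local limits in Section \ref{sec:local}. Sections \ref{sec:ex1} and \ref{sec:ex2} give the two counter-examples.

\section{Background on random trees}
\label{sec:trees}

\subsection{Multitype plane trees}

Let $\cU:=\bigcup_{r\geq0}\N^r$, with $\N^0=\{\varnothing\}$. A \emph{tree} is a set $T\subset\cU$ containing $\varnothing$, together with a type map $e:T\to[K]$, such that $uq\in T$ (with $q\in\N$) implies $u\in T$ and $uq'\in T$ for all $q'\leq q$. The number $d_u$ of children of $u$ may be infinite, and $w_u$ is the word formed by their types. We write $|T|$ for the number of vertices, $N_j(T)$ for the number of those of type $j$, and $T_u$ for the fringe subtree made of $u$ and its descendants. For a finite tree $t$, let $F_t(T):=\#\{u\in T: T_u=t\}$ be the number of \emph{copies} of $t$ in $T$. Distinct copies of $t$ are disjoint.

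Trees form a closed subset of the compact space $\{0,\ldots,K\}^{\cU}$. Let $U_r$ be the finite set of words of $\cU$ with at most $r$ letters, all at most $r$. An event is \emph{local} if, for some $r$, it only depends on $T\cap U_r$ and its types. Convergence in distribution, which we call \emph{local convergence}, is the convergence of the probabilities of all local events. This is the topology of \cite{Jan12}. When the limit has finite degrees, it amounts to the convergence in distribution of all balls around the root.

\subsection{Multitype BGW trees}

An offspring distribution is a family $\zeta=(\zeta^{(j)})_{j\in[K]}$ of probability measures on $\cW_K:=\bigcup_{d\geq0}[K]^d$. In the BGW tree $\cT^{(i)}$, the root has type $i$, and the vertices reproduce independently, those of type $j$ according to $\zeta^{(j)}$. A finite tree $T$ with root type $i$ has \emph{weight}
\[
\zeta(T):=\prod_{u\in T}\zeta^{(e(u))}(w_u)=\Prob(\cT^{(i)}=T).
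\]
Let $p(w)\in\Z_+^K$ count the letters of each type in $w$. The generating functions are $\phi^{(j)}(x):=\sum_w\zeta^{(j)}(w)\prod_ax_a^{p_a(w)}$, and the mean matrix $M$ has entries $m_{j,a}:=\sum_w\zeta^{(j)}(w)p_a(w)\in[0,\infty]$. Its spectral radius is $\rho$, with $\rho:=\infty$ if an entry is infinite. We call $\zeta$ \emph{critical} if $\rho=1$. Our only assumption, in force throughout the paper, is that $\zeta$ is:
\begin{itemize}
\item (Finite) $\Prob(|\cT^{(j)}|<\infty)>0$ for every $j$;
\item (Nondegenerate) some $\zeta^{(j)}$ charges a word of length at least $2$;
\item (Irreducible) the directed graph $\{(j,a):m_{j,a}>0\}$ is strongly connected.
\end{itemize}
These properties only depend on the supports of the $\zeta^{(j)}$. All the finite trees considered below have positive weight.

\subsection{Size-conditioned BGW trees}

A \emph{size function} is a bounded map $\gamma:[K]\times\cW_K\to\Z^\ell$. For a finite tree $T$ we set
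\[
S(T):=\sum_{u\in T}\gamma(e(u),w_u),\qquad\text{so that }\|S(T)\|\leq|T|\sup\|\gamma\|.
\]
The main example is the \emph{linear} case $\gamma(j,w)=\Gamma\mathbf e_j$, where $\Gamma$ is an $\ell\times K$ integer matrix and $S=\Gamma\bN$. General size functions also allow us to count, for instance, leaves.

We fix a root type $i$, and let $\cT_\bk$ be the tree $\cT^{(i)}$ conditioned to be finite and to satisfy $S=\bk$. A sequence $(\bk_n)$ is \emph{admissible with direction} $\alpha\neq\bzero$ if all these events have positive probability, $\|\bk_n\|\to\infty$ and $\bk_n/\|\bk_n\|\to\alpha/\|\alpha\|$.

\subsection{Kesten trees and condensation trees}

\begin{Definition}
\label{def:limit}
Let $h\in(0,\infty)^K$ and let $\omega=(\omega_j)_{j\in[K]}$ be finite measures on $[K]^\N$ such that
\begin{equation}
\label{eq:h}
h_j=\sum_{a\in[K]}m_{j,a}h_a+|\omega_j|\qquad\text{for all }j\in[K].
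\end{equation}
The tree $\cT^{(i)}_*(\zeta,h,\omega)$ has normal and special vertices, which reproduce independently. Its root is special, of type $i$. Normal vertices have normal children, according to $\zeta$. A special vertex of type $j$ behaves as follows:
\begin{itemize}
\item for $w\in\cW_K$ and $q\leq|w|$, with probability $\zeta^{(j)}(w)h_{w_q}/h_j$ it has offspring $w$, and its $q$-th child is its only special child;
\item with probability $|\omega_j|/h_j$ it has infinitely many children, all normal, whose sequence of types has law $\omega_j/|\omega_j|$.
\end{itemize}
\end{Definition}

If $\rho=1$, multiplying \eqref{eq:h} by the left Perron eigenvector shows that $\omega=0$ and that $h$ is a right Perron eigenvector. We then get the \emph{Kesten tree} of $\zeta$. If $\rho<1$, then $h=(I-M)^{-1}(|\omega_j|)_j$, and the special line reaches height $r$ with probability $(M^rh)_i/h_i\to0$. The tree then has exactly one vertex of infinite degree, and we call it a \emph{condensation tree} of $\zeta$.

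\section{Statement of the results}
\label{sec:results}

\subsection{The cone of directions}

A \emph{$(j,a)$-context} $C$ is a finite tree with root type $j$ and a marked leaf of type $a$, called the hole. The quantities $\zeta(C)$, $|C|$, $N_b(C)$ and $S(C)$ are computed over the vertices other than the hole, and we require $\zeta(C)>0$. We write $C[T]$ for the result of placing in the hole a tree, or a context, $T$ with root type $a$. Weights are multiplicative under this operation, and the other quantities are additive.

\begin{Definition}
Let $\cK$ be the set of finite nonnegative combinations of the vectors $S(C)$, where $C$ is an $(i,i)$-context. We set $\cD_\gamma:=\mathrm{ri}\,\cK$. When $S=\bN$, we simply write $\cD$.
\end{Definition}

This cone does not depend on $i$ (Lemma \ref{lem:group}). In the linear case $\cD_\gamma=\Gamma\cD$, by \cite[Theorem 6.6]{Roc70}. Under the assumptions of \cite{PT25}, $\cD$ is their cone of strongly accessible directions.

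\subsection{Exponential tiltings}

We first recall the notation of \cite{PT25}. Let $\Theta:=\{\theta\in\R^K:\phi^{(j)}(e^\theta)<\infty\text{ for all }j\}$. This set is convex and is stable under decreasing coordinates. For $\theta\in\Theta$ and $X\in\R^K$, set
\[
\zeta_\theta^{(j)}(w):=\frac{\zeta^{(j)}(w)e^{\theta\cdot p(w)}}{\phi^{(j)}(e^\theta)},\qquad
\chi_j(\theta):=\log\phi^{(j)}(e^\theta)-\theta_j,\qquad f_X(\theta):=-X\cdot\chi(\theta).
\]
We write $\theta\sim_\Gamma\theta'$ if $\chi(\theta)-\chi(\theta')\in\mathrm{Im}(\Gamma^\intercal)$. Let $M_\theta$ and $\rho_\theta$ be the mean matrix of $\zeta_\theta$ and its spectral radius. If $\rho_\theta=1$, let $X_\theta$ be the left Perron eigenvector with coordinates summing to $1$. Let $\cN(\theta):=\{\kappa:\kappa\cdot(\theta'-\theta)\leq0\text{ for all }\theta'\in\Theta\}$ be the normal cone of $\Theta$ at $\theta$. It lies in $[0,\infty)^K$, and differs from $\{\bzero\}$ exactly when $\theta\in\partial\Theta$. We define
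\begin{align*}
\cD_{asy}&:=\{\lambda X_\theta:\lambda>0,\ \theta\in\Theta,\ \rho_\theta=1\},\\
\cD_{cond}&:=\{(I-M_\theta^\intercal)^{-1}\kappa:\theta\in\Theta,\ \rho_\theta<1,\ \kappa\in\cN(\theta)\setminus\{\bzero\}\}.
\end{align*}

For a general size function, it is easier to tilt whole trees. For $y\in\R^\ell$, let $Z_j(y):=\sum_T\zeta(T)e^{y\cdot S(T)}$, the sum being over finite trees with root type $j$. By irreducibility, $\Lambda:=\{y:Z_j(y)<\infty\}$ does not depend on $j$. It contains $\bzero$. For $y\in\Lambda$, splitting at the root shows that
\begin{equation}
\label{eq:tilt}
\zeta_{[y]}^{(j)}(w):=\frac{\zeta^{(j)}(w)e^{y\cdot\gamma(j,w)}}{Z_j(y)}\prod_{q\leq|w|}Z_{w_q}(y)
\end{equation}
is an offspring distribution. For a finite tree $T$ with root type $j$, the products telescope and give
\begin{equation}
\label{eq:weights}
\zeta_{[y]}(T)=\zeta(T)e^{y\cdot S(T)}/Z_j(y),\qquad \zeta_\theta(T)=\zeta(T)e^{-\chi(\theta)\cdot\bN(T)-\theta_j}.
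\end{equation}
Hence $\zeta_{[y]}$-BGW trees are almost surely finite, and they have the same conditioned versions $\cT_\bk$ as $\zeta$-BGW trees.

\subsection{Main results}

Our first result selects one tilting in each direction.

\begin{Proposition}
\label{prop:dominant}
Let $\alpha\in\cD_\gamma\setminus\{\bzero\}$. The function $y\mapsto y\cdot\alpha$ attains its maximum on $\Lambda$, and all maximizers give the same distribution $\tz_\alpha:=\zeta_{[y]}$. Its spectral radius is at most $1$. Admissible sequences with direction $\alpha$ exist. Along each of them, for every finite tree $t$ with root type $a$,
\[
F_t(\cT_{\bk_n})/N_a(\cT_{\bk_n})\longrightarrow\tz_\alpha(t)\qquad\text{in probability}.
\]
\end{Proposition}

In the linear case, we get the following extension of \cite[Theorem 3.7]{PT25}.

\begin{Theorem}
\label{thm:tilt}
The cone $\cD$ is the disjoint union of $\cD_{asy}$ and $\cD_{cond}$. Furthermore, let $S=\Gamma\bN$, and let $X\in\cD$ satisfy $\alpha:=\Gamma X\neq\bzero$.
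\begin{itemize}
\item[(i)] The function $f_X$ attains its maximum on $\{\theta\in\Theta:\theta\sim_\Gamma\bzero\}$, and $\zeta_\theta=\tz_\alpha$ for every maximizer $\theta$.
\item[(ii)] The distribution $\tz_\alpha$ is critical if and only if there is a critical $\theta\sim_\Gamma\bzero$ such that $\Gamma X_\theta=\lambda\alpha$ for some $\lambda\geq0$. In that case $\tz_\alpha=\zeta_\theta$.
\item[(iii)] If $\tz_\alpha$ is not critical, then every maximizer lies on $\partial\Theta$.
\end{itemize}
\end{Theorem}

Other equivalence classes are covered by replacing $\zeta$ with $\zeta_{\overline\theta}$. The theorem tells us what should replace entireness.

\begin{Corollary}
\label{cor:exact}
The following are equivalent:
\begin{itemize}
\item[(i)] $\tz_\alpha$ is critical for every $\Gamma$ and every $\alpha\in\Gamma\cD\setminus\{\bzero\}$;
\item[(ii)] $\cD_{asy}=\cD$;
\item[(iii)] no $\theta\in\Theta\cap\partial\Theta$ satisfies $\rho_\theta<1$.
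\end{itemize}
\end{Corollary}

Condition (iii) holds whenever $\Theta$ is open, and entireness is the case $\Theta=\R^K$. We now state our main theorem. A measure on $\cW_K$ has \emph{small exponential moments} if it integrates $e^{\lambda|w|}$ for some $\lambda>0$.

\begin{Theorem}
\label{thm:local}
Let $\zeta$ be finite, nondegenerate and irreducible, let $\gamma$ be a size function, and let $(\bk_n)$ be admissible with direction $\alpha$. Then $\alpha$ lies in the closure of $\cD_\gamma$, and the following holds.
\begin{itemize}
\item[(i)] If $\alpha\in\cD_\gamma$ and $\tz_\alpha$ is critical, then $\cT_{\bk_n}$ converges locally to the Kesten tree of $\tz_\alpha$.
\item[(ii)] If $\alpha\in\cD_\gamma$ and $\tz_\alpha$ is not critical, then every subsequential local limit of $(\cT_{\bk_n})$ is a condensation tree $\cT_*^{(i)}(\tz_\alpha,h,\omega)$. Moreover, $\omega_j=0$ for every $j$ such that $\tz_\alpha^{(j)}$ has small exponential moments.
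\item[(iii)] If $\alpha\notin\cD_\gamma$, then no subsequence converges to a Kesten tree or a condensation tree of a distribution with the same supports as $\zeta$.
\end{itemize}
\end{Theorem}

Subsequential limits always exist, by compactness. In case (ii), they share the same $\tz_\alpha$, and only $\omega$ can vary. Section \ref{sec:ex1} shows that it sometimes does. It cannot when only one type has a heavy tail and the children of that type have i.i.d.\ types.

\begin{Corollary}
\label{cor:unique}
In case (ii), assume that $\tz_\alpha^{(a)}$ has small exponential moments for all types $a$ except one, say $j$. Assume also that $\gamma(j,w)$ only depends on $|w|$, and that $\zeta^{(j)}(w)=\nu(|w|)\prod_q\pi(w_q)$ for probability measures $\nu$ on $\Z_+$ and $\pi$ on $[K]$. Then $\cT_{\bk_n}$ converges locally to a condensation tree that only depends on $\alpha$. In particular, for $K=1$, the local limit exists for every size function and every nonzero direction in $\cD_\gamma$.
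\end{Corollary}

\begin{Remark}
Let us single out three consequences.
\begin{itemize}
\item[(a)] If $\ell=1$, then $\cK$ is $\{0\}$, a half-line or a line, so case (iii) never occurs. In particular, a tree conditioned on its total size always falls under (i) or (ii). The supercritical example of \cite[Section 8]{PT25} falls under (ii).
\item[(b)] Let $S=\Gamma\bN$ and let $\zeta$ be critical with $\Gamma X_\bzero=\bzero$. This case is excluded from \cite[Theorem 3.11]{PT25}. By Theorem \ref{thm:tilt}, $\bzero\in\Gamma\cD$, so $\cK$ is a vector space, and $\tz_\alpha=\zeta$ for all $\alpha$. Hence $\cT_\bk$ converges to the Kesten tree of $\zeta$ as $\|\bk\|\to\infty$, in any manner.
\item[(c)] Let $K=1$, and let $S$ count the vertices with outdegree in each of $\ell$ disjoint subsets of the support, as in \cite{ABD26}. If $\tz_\alpha$ is critical, Proposition \ref{prop:dominant} shows that it gives these subsets masses proportional to $\alpha$, so that $\alpha$ is generic in the sense of \cite{ABD26}. Corollary \ref{cor:unique} therefore proves the condensation conjectured there for every non-generic $\alpha\in\cD_\gamma$. Here $\cK$ is generated by the vectors $\gamma(d)+(d-1)\gamma(0)$, for $d\geq1$ in the support. When leaves are not counted, $\cD_\gamma=(0,\infty)^\ell$.
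\end{itemize}
\end{Remark}

\emph{Idea of the proof}

The variational problem for $f_X$ comes from \cite{PT25}, but we study it differently, since the smoothness used there is not available. Contexts can be stacked, so their total weight is supermultiplicative. As in the approach of Bahadur and Zabell \cite{BZ79} to Cram\'er's theorem, this shows that the conditioning event has subexponential probability under $\tz_\alpha$. The conditioned tree then inherits every property that fails with exponentially small probability; in particular it contains many copies of each finite tree. Exchanging these copies gives a ratio limit theorem, in the spirit of Chung and Erd\H{o}s \cite{CE51} and of \cite{Jan12}. It also shows that the tree does not split into two large parts at a child of the root. These two facts identify the limits. The passage from ratio limits to Kesten trees goes back to \cite{AD14a,ADG18}, and fringe subtrees of conditioned critical multitype trees were studied by Stufler \cite{Stu22}.

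\section{Properties of the set $\Lambda$}
\label{sec:rate}

This section is devoted to the following estimate.

\begin{Proposition}
\label{prop:rate}
Let $\alpha\in\cD_\gamma$ with $\|\alpha\|=1$. Then $y\mapsto y\cdot\alpha$ attains a maximum $J(\alpha)$ on $\Lambda$. Admissible sequences with direction $\alpha$ exist, and each of them satisfies
\[
\Prob\big(S(\cT^{(i)})=\bk_n\big)=\exp\big(-J(\alpha)\|\bk_n\|+o(\|\bk_n\|)\big).
\]
\end{Proposition}

\subsection{Stacking contexts}

For each type $j$, we fix once and for all a finite tree $t_j$ with root type $j$. By irreducibility, $(j,a)$-contexts exist for all $j,a$: follow a path from $j$ to $a$, and complete the side branches with the trees $t_b$. By nondegeneracy, we can also fix a context $B_j$ with \emph{two} holes, whose root and holes all have type $j$. We set $B:=B_i$.

\begin{Lemma}
\label{lem:group}
Neither $\overline{\cK}$, nor $\cD_\gamma$, nor the group $L$ generated by the vectors $S(C)$, for $(i,i)$-contexts $C$, depends on $i$. For each $j$, the group $L$ is generated by the differences $S(t')-S(t)$, where $t,t'$ are finite trees with root type $j$. The direction of any admissible sequence lies in $\overline{\cK}=\overline{\cD_\gamma}$.
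\end{Lemma}

\begin{proof}
Let $D$, $C$ and $D'$ be $(i,j)$-, $(j,j)$- and $(j,i)$-contexts. Stacking $D$, then $r$ copies of $C$, then $D'$ gives an $(i,i)$-context with $S=S(D)+S(D')+rS(C)$. Taking $r=0,1$ gives $S(C)\in L$, and letting $r\to\infty$ gives $S(C)\in\overline{\cK}$. The first claim follows by symmetry, since convex sets with the same closure have the same relative interior. The second follows from
\[
S(C)=S(C[t_j])-S(t_j),\qquad S(t')-S(t)=S(B_j[t',\cdot\,])-S(B_j[t,\cdot\,]).
\]
For the last, note that $S(T)+S(B)=S(B[T,\cdot\,])\in\cK$ for every finite $T$ with root type $i$.
\end{proof}

Let $Q(\bk,s)$ be the total weight of the $(i,i)$-contexts $C$ with $S(C)=\bk$ and $|C|=s$. The pair $(C,C')$ is determined by $C[C']$ and $|C|$, because cutting at successive ancestors of the hole gives contexts with strictly increasing numbers of vertices. Also, $C$ is determined by $C[t_i]$ and the position of the hole. Therefore
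\begin{align}
Q(\bk+\bk',s+s')&\geq Q(\bk,s)\,Q(\bk',s'),\label{eq:super}\\
\zeta(t_i)\,Q(\bk,s)&\leq(s+|t_i|)\,\Prob\big(S(\cT^{(i)})=\bk+S(t_i)\big).\label{eq:QP}
\end{align}

\begin{Lemma}
\label{lem:Lambda}
We have $y\in\Lambda$ if and only if $Q(\bk,s)e^{y\cdot\bk}\leq1$ for all $\bk,s$.
\end{Lemma}

\begin{proof}
If $y\in\Lambda$, then \eqref{eq:super} and \eqref{eq:QP} give, for all $r\geq1$,
\[
\big(Q(\bk,s)e^{y\cdot\bk}\big)^r\leq(rs+|t_i|)\,Z_i(y)\,e^{-y\cdot S(t_i)}/\zeta(t_i),
\]
and we let $r\to\infty$. Conversely, assume the inequalities. For $\eps>0$, let $z_\eps:=\sum_T\zeta(T)e^{y\cdot S(T)-\eps|T|}$, the sum being over finite trees with root type $i$. Those with $S(T)=\bk$ and $|T|=s$ have total weight at most $Q(\bk+S(B),s+|B|)/\zeta(B)$. For given $s$, there are $O(s^\ell)$ possible values of $\bk$. Hence $z_\eps<\infty$. Restricting the sum to trees of the form $B[T,T']$ gives $z_\eps\geq\zeta(B)e^{y\cdot S(B)-\eps|B|}z_\eps^2$. Thus $z_\eps$ stays bounded as $\eps\downarrow0$, and $Z_i(y)<\infty$ by monotone convergence.
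\end{proof}

\subsection{The probability of the conditioning event}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
A \emph{representation} of $\beta\in\cK$ is a finite family $(\lambda_r,\bm_r,s_r)$ with $\lambda_r\geq0$, $Q(\bm_r,s_r)>0$ and $\sum_r\lambda_r\bm_r=\beta$. Its value is $\sum_r\lambda_r\log Q(\bm_r,s_r)$. Let $g(\beta)$ be the supremum of these values. By Lemma \ref{lem:Lambda},
\begin{equation}
\label{eq:dual}
g(\beta)\leq-y'\cdot\beta\qquad\text{for all }\beta\in\cK,\ y'\in\Lambda.
\end{equation}
Thus $g$ is finite on $\cK$, and it is clearly concave and positively homogeneous. Since $\alpha\in\mathrm{ri}\,\cK$, there is $y$ such that $g(\beta)\leq g(\alpha)-y\cdot(\beta-\alpha)$ on $\cK$ \cite[Theorem 23.4]{Roc70}. Taking $\beta=2\alpha$ and $\beta=\alpha/2$ gives $g(\alpha)=-y\cdot\alpha$. Hence $\log Q(\bk,s)\leq g(\bk)\leq-y\cdot\bk$ whenever $Q(\bk,s)>0$, so that $y\in\Lambda$. By \eqref{eq:dual}, $y$ is a maximizer and $J(\alpha)=-g(\alpha)$. The upper bound follows from $\Prob(S(\cT^{(i)})=\bk_n)\leq Z_i(y)e^{-y\cdot\bk_n}$.

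For the lower bound, choose finitely many $(i,i)$-contexts whose vectors $S(C)$ generate $L$. As $\alpha\in\mathrm{ri}\,\cK$, subtracting from $\alpha$ a small multiple of their sum leaves us in $\cK$. So $\alpha$ has a representation in which they all have positive coefficients. Fix $\eps>0$. Taking a convex combination with a nearly optimal representation, we get one with value at least $g(\alpha)-\eps$, in which all $\lambda_r>0$ and the $\bm_r$ generate $L$. By stacking contexts, we see that $S(t_i)+\sum_r\lfloor n\lambda_r\rfloor\bm_r$ is an admissible sequence with direction $\alpha$.

Now let $(\bk_n)$ be any such sequence. By Lemma \ref{lem:group}, the vector $\bk_n-S(t_i)-\sum_r\lfloor\lambda_r\|\bk_n\|\rfloor\bm_r$ lies in $L$, and it has norm $o(\|\bk_n\|)$. Expand it in a basis of $L$, and express this basis in terms of the $\bm_r$. This gives
\[
\bk_n=S(t_i)+\sum_ra_{n,r}\bm_r,\qquad\text{with integers }a_{n,r}=\lambda_r\|\bk_n\|+o(\|\bk_n\|).
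\]
These integers are positive for large $n$. By \eqref{eq:super} and \eqref{eq:QP}, there is $c>0$ such that
\[
\Prob\big(S(\cT^{(i)})=\bk_n\big)\geq\frac{c}{\|\bk_n\|}\prod_rQ(\bm_r,s_r)^{a_{n,r}}\geq\exp\big((g(\alpha)-\eps)\|\bk_n\|+o(\|\bk_n\|)\big).
\]
Since $\eps$ is arbitrary, the result follows.
\end{proof}

\section{Proof of the results on tiltings}
\label{sec:tilt}

\subsection{Asymptotic proportion of fringe subtrees}

We call a set $\mathcal B$ of finite trees \emph{rare} for $\zeta$ if there are $c,c'>0$ such that $\Prob(\cT^{(j)}\in\mathcal B,\,|\cT^{(j)}|=s)\leq c'e^{-cs}$ for all $j$ and $s$. Finite sets are rare, and so are finite unions of rare sets. Since $\gamma$ is bounded, a rare set satisfies, with other constants,
\begin{equation}
\label{eq:rare}
\Prob\big(\cT^{(j)}\in\mathcal B,\ S(\cT^{(j)})=\bk\big)\leq c'e^{-c\|\bk\|}.
\end{equation}

\begin{Lemma}
\label{lem:rare}
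Let $\eps>0$.
\begin{itemize}
\item[(i)] For every finite tree $t$ with root type $a$, the set $\{|F_t(T)-\zeta(t)N_a(T)|>\eps|T|\}$ is rare.
\item[(ii)] There is $\eta>0$ such that $\{\min_aF_{t_a}(T)<\eta|T|\}$ is rare. Outside this set, $N_a(T)\geq\eta|T|$ for all $a$.
\item[(iii)] If $\zeta$-BGW trees are almost surely finite, there is $A$ such that $\{\#\{u:|T_u|\geq A\}>\eps|T|\}$ is rare.
\item[(iv)] Let $G_{j,d}(T):=\sum_{u\in T}d_u\ind_{\{e(u)=j,\,d_u\geq d\}}$. If $\zeta^{(j)}$ has small exponential moments, there is $d$ such that $\{G_{j,d}(T)>\eps|T|\}$ is rare.
\end{itemize}
\end{Lemma}

\begin{proof}
Explore an infinite sequence of independent BGW trees in depth-first order $v_1,v_2,\ldots$, and let $\cF_r$ be generated by the offspring words of $v_1,\ldots,v_r$. If the first tree has $s$ vertices, they are $v_1,\ldots,v_s$.

For (i), let $Y_r:=\ind_{\{\text{the fringe subtree at }v_r\text{ is }t\}}-\zeta(t)\ind_{\{e(v_r)=a\}}$. This variable is bounded by $1$, is $\cF_{r+|t|-1}$-measurable, and has mean zero given $\cF_{r-1}$. Along each residue class modulo $|t|$, the $Y_r$ are therefore martingale differences. Azuma's inequality gives
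\[
\Prob\big(|Y_1+\cdots+Y_s|>\eps s\big)\leq2|t|\exp\big(-\eps^2s/(2|t|^2)\big).
\]

For (ii), fix for each pair $(b,a)$ a tree $t_{b,a}$ with root type $b$ that contains a copy of $t_a$. Then $F_{t_a}\geq F_{t_{b,a}}$. Some type $b$ satisfies $N_b(T)\geq|T|/K$, so (i) gives the claim with $\eta=\min_{b,a}\zeta(t_{b,a})/(2K)$.

For (iii), choose $A$ such that $\Prob(|\cT^{(a)}|<A)\geq1-\eps/2$ for all $a$, and apply (i) to the finitely many trees with fewer than $A$ vertices.

For (iv), choose $\lambda>0$ and then $d$ such that $\sum_w\zeta^{(j)}(w)\exp(\lambda|w|\ind_{\{|w|\geq d\}})\leq e^{\lambda\eps/2}$. Conditioning successively on $\cF_{s-1},\ldots,\cF_0$ and using Markov's inequality, we see that $v_1,\ldots,v_s$ contribute more than $\eps s$ with probability at most $e^{-\lambda\eps s/2}$.
\end{proof}

We prove Proposition \ref{prop:dominant} together with two complements.

\begin{Lemma}
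\label{lem:complement}
Let $\alpha\in\cD_\gamma\setminus\{\bzero\}$.
\begin{itemize}
\item[(i)] Let $y$ maximize $y\cdot\alpha$ on $\Lambda$. Let $\zeta'$ be an offspring distribution with the same supports as $\zeta$, such that $\zeta'(T)=c_je^{y\cdot S(T)}\zeta(T)$ for all finite $T$ with root type $j$, for some constants $c_j>0$. Then $\zeta'=\tz_\alpha$.
\item[(ii)] There are finite trees $T_n$ such that $(S(T_n))$ is admissible with direction $\alpha$ and $\bN(T_n)/|T_n|\to x$, where $x\in(0,\infty)^K$ satisfies $x^\intercal\tilde M\leq x^\intercal$. Here $\tilde M$ is the mean matrix of $\tz_\alpha$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{prop:dominant} and Lemma \ref{lem:complement}]
Maximizers and admissible sequences exist by Proposition \ref{prop:rate}. Fix such a sequence, and let $y,\zeta'$ be as in (i). Then $\zeta'$ has the same conditioned trees as $\zeta$, and Proposition \ref{prop:rate} gives
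\begin{equation}
\label{eq:subexp}
\Prob_{\zeta'}\big(S(\cT^{(i)})=\bk_n\big)=e^{-o(\|\bk_n\|)}.
\end{equation}
By \eqref{eq:rare}, $\cT_{\bk_n}$ avoids any set that is rare for $\zeta'$ with probability tending to $1$. By Lemma \ref{lem:rare} (i) and (ii), $F_t(\cT_{\bk_n})/N_a(\cT_{\bk_n})\to\zeta'(t)$ in probability. The left-hand side involves neither $y$ nor $\zeta'$, so all such $\zeta'$ give the same weight to each finite tree. One of them is $\zeta_{[y]}$, for which these weights sum to $1$ for each root type. Hence all such $\zeta'$ define the same BGW trees, and they coincide.

By a diagonal argument, we can choose along a subsequence deterministic trees $T_n$ with $S(T_n)=\bk_n$, such that $F_t(T_n)/N_a(T_n)\to\tz_\alpha(t)$ for all $t$, and $\bN(T_n)/|T_n|\to x$ with all $x_a\geq\eta$. Counting the vertices of type $b$ through their parents gives $N_b(T_n)\geq\sum_tF_t(T_n)\,p_b(w_\varnothing(t))$. By Fatou's lemma, $x_b\geq\sum_ax_a\tilde m_{a,b}$. As $x$ is positive, $\tilde M$ is finite and its spectral radius is at most $1$.
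\end{proof}

\subsection{Proof of Theorem \ref{thm:tilt}}

We first relate the two families of tiltings when $S=\Gamma\bN$. If $y\in\Lambda$, then $\theta:=(\log Z_j(y))_j$ satisfies $e^{\theta_j}=e^{(\Gamma^\intercal y)_j}\phi^{(j)}(e^\theta)$, so that $\chi(\theta)=-\Gamma^\intercal y$. Conversely, if $\chi(\theta)=-\Gamma^\intercal y$, then $Z_j(y)\leq e^{\theta_j}$ by \eqref{eq:weights}. Thus
\begin{equation}
\label{eq:dict}
y\in\Lambda\iff\chi(\theta)=-\Gamma^\intercal y\text{ for some }\theta\in\Theta,\qquad\text{and then }f_X(\theta)=y\cdot\Gamma X.
\end{equation}
We also use the following form of the separation theorem \cite[Theorems 11.3 and 11.7]{Roc70}.
\begin{itemize}
\item[(Sep)] We have $x\notin\mathrm{ri}\,\cK$ if and only if there is $v$ such that $v\cdot x\leq0\leq v\cdot S(C)$ for all $(i,i)$-contexts $C$, with at least one of these inequalities strict.
\end{itemize}

\begin{Lemma}
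\label{lem:jensen}
Let $\theta\in\Theta$ with $M_\theta$ finite, let $X\in(0,\infty)^K$, and set $\kappa:=(I-M_\theta^\intercal)X$.
\begin{itemize}
\item[(i)] For $\theta'\in\Theta$, we have $f_X(\theta')\leq f_X(\theta)+\kappa\cdot(\theta'-\theta)$, with equality if and only if $\zeta_{\theta'}=\zeta_\theta$.
\item[(ii)] The point $\theta$ maximizes $f_X$ on $\Theta$ if and only if $\kappa\in\cN(\theta)$. In that case $X\in\cD$.
\end{itemize}
\end{Lemma}

\begin{proof}
With $\delta:=\theta'-\theta$, we have
\[
f_X(\theta')-f_X(\theta)=X\cdot\delta-\sum_jX_j\log\sum_w\zeta_\theta^{(j)}(w)e^{\delta\cdot p(w)}.
\]
Jensen's inequality gives (i). Equality means that $\delta\cdot p(w)$ is constant under each $\zeta_\theta^{(j)}$, that is, $\zeta_{\theta'}=\zeta_\theta$. By monotone convergence, the right derivative of $s\mapsto f_X(\theta+s\delta)$ at $0$ is $\kappa\cdot\delta$. Together with (i), this proves the equivalence in (ii).

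Assume that $\kappa\in\cN(\theta)$, and take $S=\bN$. Let $v$ satisfy $v\cdot X\leq0\leq v\cdot\bN(C)$ for all $(i,i)$-contexts $C$. By \eqref{eq:dict}, $-\chi(\theta)\in\Lambda$. By Lemma \ref{lem:Lambda}, $-\chi(\theta)-v\in\Lambda$ as well. So there is $\theta'$ with $\chi(\theta')=\chi(\theta)+v$, and $f_X(\theta')=f_X(\theta)-v\cdot X\geq f_X(\theta)$. By (i), $v\cdot X=0$ and $\zeta_{\theta'}=\zeta_\theta$. By \eqref{eq:weights}, $v\cdot\bN(T)$ then only depends on the root type of $T$, so that $v\cdot\bN(C)=0$ for all $C$. By (Sep), $X\in\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tilt}]
Item (i) follows from \eqref{eq:dict}, \eqref{eq:weights}, Proposition \ref{prop:dominant} and Lemma \ref{lem:complement} (i).

We turn to (ii). Let $\theta\sim_\Gamma\bzero$ be critical with $\Gamma X_\theta=\lambda\alpha$ and $\lambda\geq0$. By \eqref{eq:dict}, $f_{X_\theta}=\lambda f_X$ on the class of $\bzero$. Any maximizer $\theta'$ of $f_X$ on this class therefore satisfies $f_{X_\theta}(\theta')\geq f_{X_\theta}(\theta)$. Lemma \ref{lem:jensen} (i), with $\kappa=\bzero$, gives $\zeta_\theta=\zeta_{\theta'}=\tz_\alpha$. Conversely, let $\theta$ be a maximizer, and assume that it is critical, with right Perron eigenvector $\bb$. Take $T_n$ and $x$ from Lemma \ref{lem:complement} (ii). The vector $x^\intercal(I-M_\theta)$ is nonnegative and orthogonal to $\bb$, so it vanishes and $x=X_\theta$. Hence $\Gamma X_\theta=\lim S(T_n)/|T_n|$ is a nonnegative multiple of $\alpha$.

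For (iii), suppose that a maximizer $\theta$ is interior to $\Theta$ and that $\rho_\theta<1$. The Jacobian matrix $M_\theta-I$ of $\chi$ at $\theta$ is invertible. For small $\eps>0$, there is thus $\theta'$ with $\chi(\theta')=\chi(\theta)-\eps\Gamma^\intercal\alpha$. Then $\theta'\sim_\Gamma\bzero$ and $f_X(\theta')=f_X(\theta)+\eps\|\alpha\|^2$, a contradiction.

It remains to decompose $\cD$, for which we take $\Gamma=I$. The vectors of $\cD_{asy}$ and $\cD_{cond}$ have positive coordinates, by irreducibility. By Lemma \ref{lem:jensen} (ii) and item (i), both sets lie in $\cD$, and $\tz_X$ is critical on the first and not on the second. So they are disjoint. Now let $X\in\cD$. Its coordinates are positive, since $\cK\subset[0,\infty)^K$ and every type occurs in some $(i,i)$-context. Let $\theta$ maximize $f_X$ on $\Theta$. Then $\rho_\theta\leq1$, and $\kappa:=(I-M_\theta^\intercal)X\in\cN(\theta)$ by Lemma \ref{lem:jensen} (ii). If $\rho_\theta=1$, then $\kappa$ is nonnegative and orthogonal to $\bb$, so $\kappa=\bzero$ and $X\in\cD_{asy}$. If $\rho_\theta<1$, then $\kappa\neq\bzero$ and $X\in\cD_{cond}$.
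\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
Condition (iii) says that $\cD_{cond}$ is empty, so it is equivalent to (ii). It implies (i) by Theorem \ref{thm:tilt} (iii). Finally, (i) with $\Gamma=I$ implies (ii) by Theorem \ref{thm:tilt} (ii).
\end{proof}

\section{Application to local limits}
\label{sec:local}

Until Section \ref{ssec:boundary}, $(\bk_n)$ is admissible with direction $\alpha\in\cD_\gamma$. We replace $\zeta$ by $\tz_\alpha$, which does not change $\cT_{\bk_n}$. BGW trees are then almost surely finite, and \eqref{eq:subexp} holds for $\zeta$.

We treat all root types at once. Set
\[
\bk_n^j:=\bk_n-S(t_i)+S(t_j),\qquad P_n:=\max_j\Prob\big(S(\cT^{(j)})=\bk_n^j\big)=e^{-o(\|\bk_n\|)}.
\]
For $\bm\in L$, define the finite measures
\[
H^n_{j,\bm}(E):=P_n^{-1}\,\Prob\big(\cT^{(j)}\in E,\ S(\cT^{(j)})=\bk_n^j+\bm\big),\qquad H_j^n:=H^n_{j,\bzero}.
\]
Then $\max_j|H^n_j|=1$, and $\cT_{\bk_n}$ has law $H_i^n/|H_i^n|$. By \eqref{eq:rare}, $H^n_{j,\bm}(\mathcal B)\to0$ for every rare set $\mathcal B$. The constant $\eta$ is that of Lemma \ref{lem:rare} (ii).

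\subsection{Two exchange lemmas}

The first lemma is a ratio limit theorem. Since the shifts range over $L$, no aperiodicity is needed.

\begin{Lemma}
\label{lem:ratio}
For all $j\in[K]$, $\bm\in L$ and every local event $E$, we have $H^n_{j,\bm}(E)-H^n_j(E)\to0$.
\end{Lemma}

\begin{proof}
Let $t,t'$ be finite trees with the same root type $a$, and let $\bm':=\bm+S(t')-S(t)$. By Lemma \ref{lem:group} and induction, it suffices to prove the following: if $|H^n_{j,\bm}|$ is bounded, then so is $|H^n_{j,\bm'}|$, and $H^n_{j,\bm'}(E)-H^n_{j,\bm}(E)\to0$.

Suppose that $E$ only depends on $T\cap U_r$. Let $F^r_t(T)$ count the copies of $t$ rooted outside $U_r$, and set
\[
\psi_t(T):=\frac{F_t^r(T)}{\zeta(t)\,\big(N_a(T)-N_a(t)+1\big)},
\]
with $\psi_t(T):=0$ if $F_t^r(T)=0$. As copies are disjoint, $0\leq\psi_t\leq1/\zeta(t)$. By Lemma \ref{lem:rare} (i) and (ii), for each $\eps>0$ we have $|\psi_t-1|\leq\eps$ outside a rare set.

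A tree with a marked copy of $t$ rooted outside $U_r$ is of the form $C[t]$, where $C$ is a context whose hole is outside $U_r$. For such $C$, we have $C[t]\in E$ if and only if $C[t']\in E$. Summing over those $(j,a)$-contexts $C$ that also satisfy $C[t]\in E$ and $S(C[t])=\bk_n^j+\bm$, we get
\[
\int_E\psi_t\,dH^n_{j,\bm}=\frac1{P_n}\sum_C\frac{\zeta(C)}{N_a(C)+1}=\int_E\psi_{t'}\,dH^n_{j,\bm'}.
\]
It follows that
\[
\big|H^n_{j,\bm'}(E)-H^n_{j,\bm}(E)\big|\leq\eps\big(|H^n_{j,\bm}|+|H^n_{j,\bm'}|\big)+o(1).
\]
Taking for $E$ the whole space and $\eps=1/2$ shows that $|H^n_{j,\bm'}|$ is bounded. We then let $\eps\to0$.
\end{proof}

The second lemma says that the tree does not split into two large parts at a given child of the root.

\begin{Lemma}
\label{lem:split}
For all $j\in[K]$ and $q\in\N$,
\[
\lim_{A\to\infty}\limsup_{n\to\infty}H_j^n\big(q\in T,\ |T_q|\geq A,\ |T|-|T_q|\geq A\big)=0.
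\]
\end{Lemma}

\begin{proof}
Let $R_n(a,b):=P_n^{-1}\sum\zeta(T)\zeta(T')$, the sum being over pairs of finite trees with root types $a$ and $b$ such that
\[
|T|\geq|T'|\geq A,\qquad S(T)+S(T')=\bk_n^a+S(t_b).
\]
Note that $\bk_n^a+S(t_b)=\bk_n^b+S(t_a)$. A tree in the event of the lemma can be written $D[T_q]$, where $D$ is a $(j,a)$-context with hole $q$. Mapping it to the pair $(D[t_a],T_q)$ is injective and multiplies the weight by $\zeta(t_a)$. The measure of the event is thus at most $\sum_a(R_n(j,a)+R_n(a,j))/\zeta(t_a)$, and it suffices to bound $R_n(a,b)$.

In every pair, $|T|\geq c\|\bk_n\|$ for some $c>0$ and all large $n$. By Lemma \ref{lem:rare} (ii), the pairs with $F_{t_b}(T)<\eta|T|$ contribute $o(1)$. For the other pairs, choose a copy of $t_b$ in $T$, rooted at $x$ say, and replace it by $T'$. The resulting tree $T''$ satisfies
\[
S(T'')=\bk_n^a,\qquad\zeta(T'')\zeta(t_b)=\zeta(T)\zeta(T'),\qquad|T''|\leq2|T|,\qquad|T''_x|\geq A.
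\]
The map $(T,T',x)\mapsto(T'',x)$ is injective, and there are at least $\eta|T|\geq\eta|T''|/2$ choices of $x$. Hence
\[
R_n(a,b)\leq o(1)+\frac{2}{\eta}\int\frac{\#\{x:|T''_x|\geq A\}}{|T''|}\,dH^n_a(T'').
\]
Given $\eps>0$, Lemma \ref{lem:rare} (iii) bounds the integral by $\eps+o(1)$ for $A$ large enough.
\end{proof}

\subsection{Identification of the limits}

\begin{proof}[Proof of Theorem \ref{thm:local} (i) and (ii)]
By compactness, every subsequence has a further subsequence along which each $H_j^n$ converges weakly to a measure $H_j$. Set $h_j:=|H_j|$, so that $\max_jh_j=1$. Since $\|\bk_n\|\to\infty$, the measure $H_j$ charges no finite tree. The event in Lemma \ref{lem:split} is open, so the portmanteau theorem gives, for all $q$,
\begin{equation}
\label{eq:oneend}
H_j\big(q\in T,\ T_q\text{ and its complement in }T\text{ are both infinite}\big)=0.
\end{equation}

\textbf{1) The root has finite degree.} By \eqref{eq:oneend}, for $H_j$-almost every such tree, exactly one child of the root has an infinite subtree. The tree is thus of the form $D[T']$ for a unique $(j,a)$-context $D$ whose hole is a child of the root. For such a $D$ and a local event $E$,
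\[
H_j^n\big(\{D[T']:T'\in E\}\big)=\zeta(D)\,H^n_{a,\bm}(E),\qquad\text{where }\bm:=S(t_j)-S(D[t_a])\in L.
\]
By Lemma \ref{lem:ratio}, we get in the limit, first for local and then for all Borel sets $E$,
\begin{equation}
\label{eq:finite}
H_j\big(\{D[T']:T'\in E\}\big)=\zeta(D)\,H_a(E).
\end{equation}

\textbf{2) The root has infinite degree.} Let $\omega_j$ be the image under $T\mapsto w_\varnothing$ of the restriction of $H_j$ to $\{d_\varnothing=\infty\}$. Fix $r$ and types $a_1,\ldots,a_r$. For $q\leq r$, let $\tau_q,\tau_q'$ be finite trees with root type $a_q$, and set $\bm:=\sum_q(S(\tau'_q)-S(\tau_q))\in L$. Replacing each $\tau_q$ by $\tau'_q$ gives, for $d\geq r$,
\begin{equation}
\label{eq:replace}
\frac{H^n_j(d_\varnothing\geq d,\ T_q=\tau_q\ \forall q\leq r)}{\prod_q\zeta(\tau_q)}=\frac{H^n_{j,\bm}(d_\varnothing\geq d,\ T_q=\tau'_q\ \forall q\leq r)}{\prod_q\zeta(\tau'_q)}.
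\end{equation}
These events are local. Let $n\to\infty$, using Lemma \ref{lem:ratio}, and then let $d\to\infty$. We find that $H_j(d_\varnothing=\infty,\ T_q=\tau_q\ \forall q\leq r)/\prod_q\zeta(\tau_q)$ only depends on $a_1,\ldots,a_r$. By \eqref{eq:oneend}, all the $T_q$ are finite almost everywhere on $\{d_\varnothing=\infty\}$. Summing over the $\tau_q$ therefore identifies the constant:
\begin{equation}
\label{eq:infinite}
H_j(d_\varnothing=\infty,\ T_q=\tau_q\ \forall q\leq r)=\omega_j(w_1=a_1,\ldots,w_r=a_r)\prod_{q\leq r}\zeta(\tau_q).
\end{equation}

\textbf{3) The limit tree.} Summing \eqref{eq:finite} over $D$, with $E$ the whole space, and adding $|\omega_j|$ gives \eqref{eq:h}. As some $h_a$ is positive, irreducibility shows that they all are. Equations \eqref{eq:finite} and \eqref{eq:infinite} now describe the law $H_j/h_j$ as follows. The root reproduces as a special vertex in Definition \ref{def:limit}. Given its offspring, the subtrees are independent. Those of the normal children are BGW trees, and that of the special child, if there is one and its type is $a$, has law $H_a/h_a$. By induction on $r$, the restriction of $H_j/h_j$ to the first $r$ generations is that of $\cT_*^{(j)}(\zeta,h,\omega)$, for all $j$. Hence $\cT_{\bk_n}$ converges to $\cT_*^{(i)}(\zeta,h,\omega)$ along the subsequence.

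If $\zeta$ is critical, this is the Kesten tree of $\zeta$, whatever the subsequence, which proves (i). Otherwise $\rho<1$ and it is a condensation tree.

\textbf{4) The type of the condensation vertex.} Assume that $\zeta^{(j)}$ has small exponential moments. For every $d$, Lemma \ref{lem:rare} (ii) gives
\[
H^n_j(d_\varnothing\geq d)\leq o(1)+\frac1\eta\int_{\{d_\varnothing\geq d\}}\frac{F_{t_j}(T)}{|T|}\,dH_j^n(T).
\]
For large $n$, a tree $T$ in this integral with a marked copy of $t_j$ can be written uniquely as $D[C[t_j]]$. Here $D$ is a $(j,a)$-context whose hole is a child $q$ of the root, and $C$ is an $(a,j)$-context, possibly reduced to its hole. We move the root into the bulk by setting $T':=C[D[t_a]]$. Then
\[
S(T')=\bk_n^a,\qquad\zeta(T')\zeta(t_j)=\zeta(T)\zeta(t_a),\qquad|T'|\leq2|T|.
\]
The marked tree $T$ is recovered from $T'$, the position $u$ of the hole of $C$, and $q$. In $T'$, the vertex $u$ has type $j$ and degree $d_u\geq d$, and $q\leq d_u$. So there are at most $G_{j,d}(T')$ pairs $(u,q)$, and
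\[
H^n_j(d_\varnothing\geq d)\leq o(1)+\sum_a\frac{2}{\eta\,\zeta(t_a)}\int\frac{G_{j,d}(T')}{|T'|}\,dH^n_a(T').
\]
The integrand is at most $1$. Given $\eps>0$, Lemma \ref{lem:rare} (iv) provides $d$ such that each integral is at most $\eps+o(1)$. Since $|\omega_j|\leq\lim_nH^n_j(d_\varnothing\geq d)$, we get $\omega_j=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
By \eqref{eq:tilt}, the tilted measure $\tz_\alpha^{(j)}$ also has product form, with some law $\tilde\pi$ in place of $\pi$. In \eqref{eq:replace}, we may now let $\tau_q$ and $\tau_q'$ have different root types in the support of $\tilde\pi$, provided that we multiply each $\zeta(\tau_q)$ and $\zeta(\tau'_q)$ by the $\tilde\pi$-mass of its root type. The shift $\bm$ is still in $L$, being the difference of the values of $S$ on two trees with root type $j$. Hence $\omega_j$ is a multiple of $\tilde\pi^{\otimes\N}$. The other $\omega_a$ vanish by Theorem \ref{thm:local} (ii). So $(h,\omega)$ is determined up to a common factor, which does not affect Definition \ref{def:limit}. All subsequential limits therefore coincide. For $K=1$, the assumptions always hold.
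\end{proof}

\subsection{Boundary directions}
\label{ssec:boundary}

\begin{proof}[End of the proof of Theorem \ref{thm:local}]
We have $\alpha\in\overline\cK$ by Lemma \ref{lem:group}. Assume that $\alpha\notin\cD_\gamma$. By (Sep), there is $v$ such that $v\cdot\alpha=0$, $v\cdot S(C)\geq0$ for all $(i,i)$-contexts $C$, and $v\cdot S(C_0)>0$ for one of them. For each type $a$, fix an $(a,i)$-context $D_a$ and set $\tau_a:=D_a[C_0[t_i]]$.

Let $T$ have root type $i$ and $S(T)=\bk_n$. Replacing each copy of $\tau_a$ by $D_a[t_i]$ gives a tree $T'$, and
\[
0\leq v\cdot S(B[T',\cdot\,])=v\cdot S(B)+v\cdot\bk_n-F_{\tau_a}(T)\;v\cdot S(C_0).
\]
Since $v\cdot\bk_n=o(\|\bk_n\|)$, there is a deterministic sequence $\delta_n\to0$ such that $F_{\tau_a}(T)\leq\delta_n|T|$ for all such $T$.

Fix $u\in\cU$, and let $E_{u,a}:=\{T_u=\tau_a,\ N_a(T)\geq|T|/K\}$. For large $n$, each $T\in E_{u,a}$ with $S(T)=\bk_n$ has at least $|T|/(2K)$ vertices $x$ of type $a$ that are neither ancestors nor descendants of $u$. Exchanging $T_u$ and $T_x$ preserves the weight, $S$ and $|T|$. It is injective on pairs $(T,x)$, and it puts a copy of $\tau_a$ at $x$. Therefore $\Prob(\cT_{\bk_n}\in E_{u,a})\leq2K\delta_n$. As some type satisfies $N_a(T)\geq|T|/K$, we get, for every $r$,
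\[
\Prob\big(\text{for every }a,\ \cT_{\bk_n}\text{ has a copy of }\tau_a\text{ rooted in }U_r\big)\leq2K^2|U_r|\,\delta_n\longrightarrow0.
\]
This event is local. Hence, in any subsequential limit, almost surely one of the $\tau_a$ has no copy.

On the other hand, consider a Kesten tree or a condensation tree of a distribution with the same supports as $\zeta$. Its special vertices have infinitely many normal children. This is clear for a condensation tree. For a Kesten tree, the types along the spine form an irreducible Markov chain, and we use nondegeneracy. These children carry independent BGW trees, each containing a copy of $\tau_a$ with probability bounded away from $0$. So almost surely every $\tau_a$ has a copy, and such a tree is not a subsequential limit.
\end{proof}

\section{Appendix: a counter-example to convergence under condensation}
\label{sec:ex1}

We show that subsequences cannot be removed from Theorem \ref{thm:local} (ii), even if types are forgotten in the limit.

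\begin{Proposition}
For every $\beta>2$, there is a finite, nondegenerate and irreducible $2$-type distribution, with finite moments of all orders less than $\beta-1$, such that the root degree of $\cT^{(1)}$ conditioned on having $n$ vertices does not converge in distribution in $\Z_+\cup\{\infty\}$.
\end{Proposition}

\begin{proof}
Let $\mu$ be a probability measure on $\Z_+$ with $\mu(d)=cd^{-\beta}$ for $d\geq1$, where $c>0$ is small enough for its mean $m$ to be less than $1$. Let $\Delta_n$ be the root degree of the monotype $\mu$-BGW tree conditioned on having $n$ vertices. By \cite[Theorem 7.1]{Jan12}, $\Prob(\Delta_n=d)\to d\mu(d)$ for each $d$, and these limits sum to $m$. By \cite[Theorems 1 (i) and 2 (ii)]{Kor15}, the maximal degree divided by $(1-m)n$ tends to $1$ in probability, and it is attained at the root with probability tending to $1-m$. Hence $\Prob(|\Delta_n-(1-m)n|\leq\eps n)\to1-m$ for all small $\eps>0$.

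Let $A_2:=\N\cap\bigcup_{s\geq0}[2\cdot4^s,4^{s+1})$ and $A_1:=\Z_+\setminus A_2$. Give type $j$ to the vertices with degree in $A_j$. This produces the $2$-type BGW tree with
\[
\zeta^{(j)}(w)=\ind_{\{|w|\in A_j\}}\frac{\mu(|w|)}{\mu(A_j)}\prod_{q\leq|w|}\mu(A_{w_q}),
\]
which has the required properties. Given $|\cT^{(1)}|=n$, the root has exactly one child with probability $\Prob(\Delta_n=1)/\Prob(\Delta_n\in A_1)$. Set $m_1:=\sum_{d\in A_1}d\mu(d)$. As $s\to\infty$, this probability tends to
\[
\frac{\mu(1)}{m_1+1-m}\ \text{ along }n=\Big\lfloor\frac{3\cdot4^s}{2(1-m)}\Big\rfloor,\qquad\text{and to }\ \frac{\mu(1)}{m_1}\ \text{ along }n=\Big\lfloor\frac{3\cdot4^s}{1-m}\Big\rfloor.\qedhere
\]
\end{proof}

\section{Appendix: a counter-example in a boundary direction}
\label{sec:ex2}

In case (iii) of Theorem \ref{thm:local}, the direction need not determine the limit, even when degrees are bounded. Take $K=2$, $S=\bN$ and root type $2$. Let $\zeta^{(1)}$ be uniform on the empty word and the words $(1)$ and $(2)$. Let $\zeta^{(2)}$ be uniform on $(1,1)$ and $(2,1,1,1)$. Trees with the same $\bN$ have the same weight, so the conditioned trees are uniform.

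If $\bN=(n,1)^\intercal$, the tree consists of two paths attached to the root, with $n$ vertices in total. Its local limit has two infinite spines.

If $\bN=(n,2)^\intercal$, there are $\binom{n-1}{4}$ trees whose root has offspring $(2,1,1,1)$. Each has five paths of vertices of type $1$. Only $2\binom{n-1}{3}$ trees have a root with offspring $(1,1)$. The first family dominates, and the five lengths tend to infinity in probability, so the local limit has five infinite spines.

Both sequences have direction $(1,0)^\intercal$. Alternating between them gives an admissible sequence with no local limit.

\end{document}
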